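\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
{\theoremstyle{definition}\newtheorem{Remark}[Theorem]{Remark}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\sU}{\mathsf U}
\newcommand{\sV}{\mathsf V}
\newcommand{\ds}[1]{\langle #1\rangle}
\allowdisplaybreaks

\title{Resonances and Radius of Convergence for Series Solutions\\ of the Non-Stationary Heun Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
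We study the elliptic generalizations of the Jacobi polynomials which Atai and Langmann obtained, as formal power series in the nome $q$, from the non-stationary Heun equation with parameter $\kappa$. For arbitrary complex couplings and $\kappa\neq0$ we determine which resonances are poles of these series. Away from the poles we prove that the radius of convergence is at least $\ee^{-\beta}$, where $\beta$ is an explicit Brjuno-type quantity, and that equality holds for generic couplings. One has $\beta=0$, and thus convergence in the whole unit disc, unless $\kappa>0$ and the momentum is real and extremely well approximated by resonant values. For real $g_0,g_1>-\frac12$ we also prove that the solutions form a Riesz basis for all $|q|<1$, under a Diophantine condition which is void for non-real $\kappa$.
\end{abstract}

\section{Introduction}
The non-stationary Heun equation, \eqref{Heun} below, is a Schr\"odinger equation with an elliptic potential in which the modulus of the elliptic curve plays the role of time. Atai and Langmann \cite{AL} solved it by formal power series in the nome whose leading terms are Jacobi polynomials, and they conjectured that these series have a positive radius of convergence. We prove this conjecture with the optimal radius, and we extend the result to the range of parameters where resonances and small denominators occur.

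\subsection{Background}
The equation is a form of the BPZ equation of conformal field theory \cite{FLNO}, and its Lam\'e case is satisfied by traces of intertwiners for affine Lie algebras \cite{EK}; see \cite{HL} for a survey. The coefficient $\kappa$ of the time derivative vanishes in the stationary case, where convergence for small $q$ was proved by Takemura \cite{T}; see also \cite{KT}. For $\kappa\ne0$, the main result of \cite{AL} (Proposition~5.2 and Theorem~6.3 there) is a formal solution under the hypothesis
\begin{equation}\label{ALhyp}
\Im\kappa\neq0,\qquad g_0+g_1\in\R,
\end{equation}
which keeps the denominators of perturbation theory away from zero. It is observed in \cite{AL} that many of the resulting singularities are removable, but not which ones. Convergence, completeness and the case of real $\kappa$ are left open.

Convergence is known for several related series. Langmann, Noumi and Shiraishi \cite{LNS} proved it for the non-stationary Ruijsenaars functions, in a small polydisc and for restricted parameters. For Virasoro conformal blocks with central charge $c>25$ there are probabilistic proofs \cite{GRSS,BGKRX}. The results closest in spirit to ours concern Nekrasov sums. Improving on \cite{ABT}, Le Floch \cite{LF1} showed that the sum with adjoint matter converges absolutely in the unit disc if $\epsilon_1/\epsilon_2\notin[0,\infty)$, and he gave Diophantine bounds on the radius if $\epsilon_1/\epsilon_2>0$. In \cite{LF2} he obtained a positive radius for unitary quivers. In \cite{LF1} the Coulomb parameters avoid the closure of the lattice $\epsilon_1\Z+\epsilon_2\Z$. The main difficulty in the present paper is the opposite situation, where the momentum lies in the closure of the set of poles.

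Some of our ideas have well-known precedents. That most poles of a Harish-Chandra series are only apparent was shown for finite root systems by Heckman and Opdam \cite{HO}. Lowering a weight by reflections is a standard device for Kac--Moody algebras \cite{Kac}. The poles that we find are those suggested by the Kac determinant, and our residue formula has the form of Zamolodchikov's formula for conformal blocks \cite{Z}. We derive both directly from the differential equation, without representation theory.

\subsection{Summary of results}
We use the conventions of \cite{AL}. The equation is
\begin{equation}\label{Heun}
\Big(\frac{\ii}{\pi}\kappa\frac{\partial}{\partial\tau}-\frac{\partial^2}{\partial x^2}+\sum_{\nu=0}^3\gamma_\nu\,\wp(x+\omega_\nu)\Big)\psi=E\psi,\qquad \gamma_\nu=g_\nu(g_\nu-1),
\end{equation}
where $\wp$ has periods $2\pi$ and $2\pi\tau$, and $(\omega_0,\dots,\omega_3)=(0,\pi,-\pi-\pi\tau,\pi\tau)$. Throughout, $\kappa\in\C\setminus\{0\}$, $g_\nu\in\C$, $n\in\mathbb N_0$, and
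\[
q=\ee^{\ii\pi\tau},\qquad P=2n+g_0+g_1 .
\]
We call $P$ the momentum. The solutions in question are
\begin{gather}
\psi_n=(2q^{1/4})^{-g_0-g_1}\prod_{\nu=0}^3\theta_{\nu+1}(\tfrac12x)^{g_\nu}\,\cP_n(\cos x),\qquad
E=\kappa^2\Big(\frac1{12}-\frac{\eta_1}{\pi}\Big)-\frac{\eta_1}{\pi}\sum_{\nu=0}^3\gamma_\nu+\frac{P^2}4,\label{sol}\\
\cP_n(z)=\sum_{\ell\ge0}\cP_n^{(\ell)}(z)q^\ell,\qquad \cP_n^{(0)}=P_n^{(g_0-\frac12,g_1-\frac12)},\qquad \deg\cP_n^{(\ell)}\le n+\ell,\label{series}
\end{gather}
with Jacobi's theta functions $\theta_\nu$, the Jacobi polynomials $P_n^{(\cdot,\cdot)}$, polynomials $\cP_n^{(\ell)}$, and $\eta_1/\pi=\frac1{12}-\sum_{m\geq1}2q^{2m}(1-q^{2m})^{-2}$.

\emph{Existence.} The recursion for $\cP_n^{(\ell)}$ divides by the numbers $k(k+P)-\kappa\ell$. We show that such a denominator gives a pole only if $k$ divides $\ell$. Thus \eqref{ALhyp} can be replaced by
\begin{equation}\label{NR}
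P\neq\kappa s-k\quad(k,s\ge1),\qquad\qquad P\ne k-\kappa s\quad(1\le k\le n,\ s\ge1),
\end{equation}
where $k$ and $s$ are integers. Each hyperplane excluded here is a pole (Theorem~\ref{thmPoles}).

\emph{Convergence.} Let $\|u\|=\max_{-1\le z\le1}|u(z)|$, let $R$ be the radius of convergence of $\sum_\ell\|\cP_n^{(\ell)}\|q^\ell$, and put
\begin{equation}\label{beta}
\beta=\limsup_{\ell\to\infty}\frac{S(\ell)}{\ell},\qquad S(\ell)=\sum_{\substack{k,s\ge1\\ ks\le\ell}}\log^+\frac1{|P+k-\kappa s|}.
\end{equation}
Our main result, Theorem~\ref{thmMain}, is that under \eqref{NR}
\[
R\ge\ee^{-\beta}\quad\text{always},\qquad\qquad R=\ee^{-\beta}\quad\text{for generic couplings}.
\]
We have $\beta=0$ if $\kappa\notin(0,\infty)$, if $P\notin\R$, or if $\kappa$ is rational. In particular, under \eqref{ALhyp} the series of \cite{AL} converge for all $|q|<1$, in the whole strip $|\Im x|<\pi\Im\tau$. On the other hand, for every irrational $\kappa>0$ there are real couplings satisfying \eqref{NR} for which $R=0$ (Corollary~\ref{corCases}).

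\emph{Completeness.} Let $g_0,g_1>-\frac12$. For non-real $\kappa$, and for real $\kappa$ under a Diophantine condition, the normalized $\psi_n$ form a Riesz basis of $L^2[0,\pi]$ for every $|q|<1$ (Theorem~\ref{thmBasis}). In \cite{AL} an orthogonal basis was expected. For real couplings and real $q$ this is correct if $\kappa$ is imaginary, but it fails in general: the dual basis consists of the solutions for $-\kappa$.

\subsection{Plan}
Section~\ref{secPre} sets up the formal solutions and an auxiliary series with a free momentum. The poles and residues of that series are our key result, stated in Section~\ref{secKey} and proved in Section~\ref{secProof}. Section~\ref{secRadius} treats the radius of convergence and Section~\ref{secBasis} completeness. Section~\ref{secFinal} contains final remarks. Two estimates needed for the equality $R=\ee^{-\beta}$ are proved in the appendices.

\section{Preliminaries}\label{secPre}

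\subsection{Notation}
We write $\xi=\ee^{\ii x}$, $z=\cos x$, $D=q\partial_q=-\frac{\ii}{\pi}\partial_\tau$, $G=\prod_{m\ge1}(1-q^{2m})$, $\ds t=\operatorname{dist}(t,\Z)$, and
\[
a_+=g_0+g_1-1,\qquad a_-=g_0-g_1,\qquad b_p(k,\ell)=k(k+p)-\kappa\ell .
\]
A star denotes the substitution $(g_0,g_1,g_2,g_3)\to(g_3,g_2,g_1,g_0)$.

For $|q|<|\xi|<1$ the potential $V=\sum_\nu\gamma_\nu(\wp(x+\omega_\nu)+\eta_1/\pi)$ has the expansion \cite[Appendix~D.2]{AL}
\begin{equation}\label{V}
V=-\sum_{k\ge1}k\gamma_0^k\xi^k-\sum_{k,s\ge1}k\gamma_s^kq^{ks}(\xi^k+\xi^{-k}),\qquad
\gamma_s^k=\begin{cases}\gamma_0+(-1)^k\gamma_1,&s\text{ even},\\ \gamma_3+(-1)^k\gamma_2,&s\text{ odd}.\end{cases}
\end{equation}
Hence $-\partial_x^2+V=H_0+\sum_{\ell\ge1}W_\ell(z)q^\ell$, where
\[
H_0=-\partial_x^2+\frac{\gamma_0}{4\sin^2\frac12x}+\frac{\gamma_1}{4\cos^2\frac12x},\qquad W_\ell=-2\sum_{ks=\ell}k\gamma_s^k\cos kx .
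\]
The polynomial $W_\ell(z)$ has degree at most $\ell$, and $\|W_\ell\|=O(\ell^2)$.

\subsection{Trigonometric limit}
Let $w=(\sin\frac12x)^{g_0}(\cos\frac12x)^{g_1}$. Then
\[
\mathcal L=w^{-1}H_0w=(z^2-1)\partial_z^2+\big((g_0+g_1+1)z+g_0-g_1\big)\partial_z+\tfrac14(g_0+g_1)^2
\]
is triangular on the monomials $z^m$, with diagonal entries $\cE_m=(m+\frac12(g_0+g_1))^2$. The Jacobi polynomial in \eqref{series} is an eigenfunction with eigenvalue $\cE_n=P^2/4$. It equals $\cN(2z)^n$ plus terms of lower degree, where
\[
\cN=\frac{(P-1)(P-2)\cdots(P-n)}{4^n\,n!}.
\]
Let $\phi_p=\xi^{p/2}(1+O(\xi))$ be the formal solution of $H_0\phi_p=\frac14p^2\phi_p$. Its coefficients are rational in $p$, with poles only at negative integers.

\begin{Lemma}\label{lemTrig}
We have
\begin{gather}
\phi_p=\xi^{p/2}(1-\xi)^{-p-g_1}(1+\xi)^{g_1}\,{}_2F_1\Big(\frac{p+1+a_+}2,\frac{p+1-a_-}2;p+1;\frac{-4\xi}{(1-\xi)^2}\Big),\label{hyp}\\
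2z\,\phi_p=\phi_{p-2}+B(p)\phi_p+A(p+1)\phi_{p+2},\label{three}
\end{gather}
with the even functions
\[
A(t)=\frac{(t^2-a_+^2)(t^2-a_-^2)}{t^2(t^2-1)},\qquad B(t)=-\frac{2a_+a_-}{t^2-1}.
\]
\end{Lemma}
\begin{proof}
Take $g_0,g_1$ generic and $p=-2m-g_0-g_1$ with $m\ge1$. Then $\phi_p$ equals $\xi^{-(g_0+g_1)/2}(1-\xi)^{g_0}(1+\xi)^{g_1}$ times the $m$-th Jacobi polynomial, normalized to have leading term $(2z)^m$. For these $p$, \eqref{hyp} is the expansion of that polynomial in descending powers of $z-1$, and \eqref{three} is its three-term recurrence \cite[18.5.7, 18.9.1--2]{DLMF}. The coefficient of each power of $\xi$ is rational in $p$, so both formulas hold identically.
\end{proof}

\subsection{Resonances}
Write $\psi_n=G^\kappa w(x)U_n(z)$ with $U_n=\sum_\ell U_n^{(\ell)}q^\ell$. By the product formulas for the theta functions, $\cP_n=\Omega U_n$, where
\begin{equation}\label{Omega}
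\Omega=G^{\kappa-\sum_\nu g_\nu}\prod_{m\ge1}\prod_{\eta=\xi^{\pm1}}(1-q^{2m}\eta)^{-g_0}(1+q^{2m}\eta)^{-g_1}(1+q^{2m-1}\eta)^{-g_2}(1-q^{2m-1}\eta)^{-g_3}.
\end{equation}
The coefficient of $q^\ell$ in $\Omega^{\pm1}$ is a polynomial in $z$ of degree at most $\ell$, and it is polynomial in the parameters. Both series converge for $|q|<1$, uniformly in $z\in[-1,1]$. Therefore $U_n$ and $\cP_n$ have the same poles in the parameters, and $\min(R,1)$ is unchanged if $\cP_n$ is replaced by $U_n$.

Since $-D\log G=\frac1{12}-\eta_1/\pi$, equation \eqref{Heun} for \eqref{sol} is equivalent to
\begin{equation}\label{rec}
(\mathcal L-\cE_n-\kappa\ell)U_n^{(\ell)}=-\sum_{j=1}^\ell W_jU_n^{(\ell-j)},\qquad U_n^{(0)}=\cP_n^{(0)} .
\end{equation}
On polynomials of degree at most $n+\ell$, the operator on the left is triangular with diagonal entries $b_P(k,\ell)$, $-n\le k\le\ell$. This proves the following.

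\begin{Lemma}\label{lemFormal}
If $b_P(k,\ell)\ne0$ for $\ell\ge1$ and $-n\le k\le\ell$, then \eqref{Heun} has exactly one formal solution \eqref{sol}--\eqref{series}. Each $U_n^{(\ell)}$ is rational in $\kappa$ and the $g_\nu$, with denominator dividing $\prod_{\ell'=1}^\ell\prod_{k=-n}^{\ell'}b_P(k,\ell')$.
\end{Lemma}

The lemma applies under \eqref{ALhyp}, so our series is the one constructed in \cite{AL}. From now on $U_n^{(\ell)}$ and $\cP_n^{(\ell)}$ denote these rational functions. By continuity they give a formal solution wherever they are all regular.

\begin{Remark}
Negative $n$ are also admitted in \cite{AL}, with $\cP_n^{(0)}=0$. Under \eqref{ALhyp} those series vanish identically. Indeed, by \eqref{rec} the first non-zero coefficient would be a polynomial eigenfunction of $\mathcal L$ with the non-real eigenvalue $\cE_n+\kappa\ell$, whereas all $\cE_m$ are real. So nothing is lost by taking $n\ge0$.
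\end{Remark}

\subsection{Asymptotically free series}
Let $\Gamma=\{(k,\ell)\in\Z^2:\ell\ge0,\ k\ge-\ell\}$. For $\mu=(k,\ell)\in\Gamma$, the monomial $\xi^kq^\ell$ has total degree $|\mu|=k+2\ell$ in the variables $\xi$ and $q/\xi$. Write \eqref{V} as $V=-\sum_{\mu\in\Gamma\setminus0}v_\mu\xi^kq^\ell$. The series
\[
\Phi_p=\xi^{p/2}\sum_{(k,\ell)\in\Gamma}c_{k,\ell}(p)\,\xi^kq^\ell,\qquad c_{0,0}=1,
\]
solves $(-\kappa D-\partial_x^2+V-\frac14p^2)\Phi_p=0$ if and only if
\begin{equation}\label{crec}
b_p(\mu)\,c_\mu=\sum_{\mu'\in\Gamma\setminus0}v_{\mu'}\,c_{\mu-\mu'}\qquad(\mu\in\Gamma\setminus0),
\end{equation}
with $c_\mu=0$ for $\mu\notin\Gamma$. This determines $c_\mu$ as a function which is rational in $(p,\kappa)$ and polynomial in the $g_\nu$. At $q=0$ we have $\Phi_p=\phi_p$. For generic parameters, $wU_n$ is a solution of the same form with $p=-P$. Hence, as an identity of rational functions,
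\begin{equation}\label{link}
\xi^n(1-\xi)^{g_0}(1+\xi)^{g_1}\,U_n^{(\ell)}=\cN\sum_{k\ge-\ell}c_{k,\ell}(-P)\,\xi^k .
\end{equation}

\section{Key result and special cases}\label{secKey}

\subsection{Poles and residues}
For $k\ne0$ we have $b_p(k,\ell)=k(p-p_{k,\ell})$ with $p_{k,\ell}=\kappa\ell/k-k$. Treating $\kappa$ and the $g_\nu$ as indeterminates, let $\rho_{k,\ell}$ be the residue of $c_{k,\ell}(p)$ at $p=p_{k,\ell}$. For $k\ge1$ put $Z_k=\{1-k,3-k,\dots,k-1\}$ and
\begin{equation}\label{YQ}
Y_k(t)=\prod_{y\in Z_k}(t-y),\qquad Q_k(t)=Y_k(t)^2Y_k(t+1)Y_k(t-1)=\prod_{i=1-k}^{k}(t-i)\prod_{i=-k}^{k-1}(t-i).
\end{equation}
Let $X_{k,s}(j)=Y_k(\kappa j+a_+)Y_k(\kappa j+a_-)$ if $s-j$ is even, and let it be the same expression with $a_\pm^*$ in place of $a_\pm$ if $s-j$ is odd.

\begin{Proposition}\label{propKey}
The denominator of each $c_\mu$ divides a power of $\kappa$ times a product of distinct factors $p+k-\kappa s$ $(k\ge1$, $s\ge0)$ and $p-k+\kappa s$ $(k,s\ge1)$. Moreover, for $k\geq1$,
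\begin{align}
\rho_{k,ks}&=\frac{(-1)^{k-1}}{k!\,(k-1)!}\,\frac{\prod_{|j|\le s}X_{k,s}(j)}{\prod_{j=1}^{s}Q_k(\kappa j)}\qquad(s\ge0),\label{resplus}\\
\rho_{-k,ks}&=\frac{(-1)^{k}}{k!\,(k-1)!}\,\frac{\prod_{|j|<s}X_{k,s}(j)}{\prod_{j=1}^{s-1}Q_k(\kappa j)}\qquad(s\ge1).\label{resminus}
\end{align}
\end{Proposition}
(See Section~\ref{secProof} for the proof.)

\subsection{Elliptic Jacobi polynomials}
The special case $p=-P$ settles the question of resonances. Let
\[
\Delta_\ell=\prod_{\substack{k,s\ge1\\ks\le\ell}}(P+k-\kappa s)\prod_{\substack{1\le k\le n,\ s\ge1\\ks\le\ell}}(P-k+\kappa s).
\]

\begin{Theorem}\label{thmPoles}
The functions $\kappa^\ell\Delta_\ell U_n^{(\ell)}$ and $\kappa^\ell\Delta_\ell\cP_n^{(\ell)}$ are polynomials in $z$, $\kappa$ and the $g_\nu$. Thus \eqref{sol}--\eqref{series} is a formal solution of \eqref{Heun} whenever $\kappa\ne0$ and \eqref{NR} holds. Each hyperplane excluded in \eqref{NR} is a pole of $\cP_n^{(ks)}$.
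\end{Theorem}
\begin{proof}
By \eqref{link}, each Fourier coefficient of $U_n^{(\ell)}$ is a finite linear combination of the $c_{k,\ell}(-P)$ with polynomial coefficients. By Proposition~\ref{propKey}, its denominator therefore contains no factor $b_P(k,\ell')$ with $k\ne0$ and $k\nmid\ell'$. The remaining factors in Lemma~\ref{lemFormal} multiply to a constant times $\kappa^\ell\Delta_\ell$. The assertion for $\cP_n$ follows from \eqref{Omega}.

By \eqref{link}, the last claim follows if $\cN\rho_{-k,ks}$ does not vanish identically on $P=\kappa s-k$, and $\cN\rho_{k,ks}$ does not vanish identically on $P=k-\kappa s$. On these hyperplanes $\kappa$, $a_-$ and $a_\pm^*$ are free, and $a_+=P-2n-1$. Every factor of $\cN$, and every factor in the numerators of \eqref{resplus} and \eqref{resminus}, is then non-constant, with one exception. The exception is $Y_k(\kappa s+a_+)=Y_k(k-2n-1)$ in \eqref{resplus}, which is non-zero precisely if $k\le n$.
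\end{proof}

\section{Proof of key result}\label{secProof}
In this section $\kappa$ and the $g_\nu$ are indeterminates. The points $p_\mu$ are then pairwise distinct, and $p_{k,\ell}$ is not an integer if $\ell\ge1$. Iterating \eqref{crec} shows that the denominator of $c_\mu$ divides the product of the $b_p(\mu')$ with $\mu'\in\Gamma\setminus0$ and $\mu-\mu'\in\Gamma$. So all poles in $p$ are simple. Moreover, if $\rho_{\mu'}=0$, then induction on $|\mu|$ in \eqref{crec} shows that no $c_\mu$ has a pole at $p_{\mu'}$. It thus suffices to prove \eqref{resplus}, \eqref{resminus}, and $\rho_{k,\ell}=0$ for $k\nmid\ell$.

\subsection{Two reflections}
\begin{Lemma}\label{lemRefl1}
We have $c_{k,\ell}(p)=c^*_{-k,\ell+k}(-p-\kappa)$. Consequently $\rho_{-k,\ell}=-\rho^*_{k,\ell-k}$ for $1\le k\le\ell$.
\end{Lemma}
\begin{proof}
The substitution $\xi\to q/\xi$ acts on $\Gamma$ by the linear involution $(k,\ell)\to(-k,\ell+k)$, and by \eqref{V} it takes $V$ to $V^*$. Also $b_p(k,\ell)=b_{-p-\kappa}(-k,\ell+k)$. So both sides of the first identity satisfy \eqref{crec}. The second follows because $-p_{-k,\ell}-\kappa=p_{k,\ell-k}$.
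\end{proof}

Define $\Lambda_j(p)$ for $j\in\Z$ by $\Lambda_0=1$ and $\Lambda_j=A(p+2j-1)\Lambda_{j-1}$.

\begin{Lemma}\label{lemRefl2}
If $1\le\ell<k$, then $\rho_{k,\ell}=0$. If $1\le k\le\ell$, then $\rho_{k,\ell}=-\Lambda_k(p_{k,\ell})\,\rho_{-k,\ell}$.
\end{Lemma}
\begin{proof}
We expand $\Phi_p$ in the functions $\phi_{p+2j}$. By \eqref{three}, multiplication by $2z$ acts on the coefficients of $\sum_ju_j\phi_{p+2j}$ by
\[
(\mathsf J_pu)_j=u_{j+1}+B(p+2j)u_j+A(p+2j-1)u_{j-1}.
\]
Define $u_{j,\ell}(p)$ by $u_{j,0}=\delta_{j,0}$ and
\begin{equation}\label{urec}
b_p(j,\ell)\,u_{j,\ell}=-\sum_{i=1}^\ell\big(W_i(\tfrac12\mathsf J_p)\,u_{\cdot,\ell-i}\big)_j\qquad(\ell\ge1).
\end{equation}
Since $\deg W_i\le i$, we have $u_{j,\ell}=0$ for $|j|>\ell$. The series $\sum u_{j,\ell}q^\ell\phi_{p+2j}$ has the same form as $\Phi_p$ and solves the same equation, so it equals $\Phi_p$.

Let $k\neq0$ and $\ell\ge1$. The entries of $\mathsf J_p$ and the coefficients of the $\phi_{p+2j}$ have only integer poles, so they are regular at $p_{k,\ell}$. By \eqref{urec}, so are the $u_{j,\ell}$ with $j\ne k$. Comparing coefficients of $\xi^{p/2+k}q^\ell$ shows that $\rho_{k,\ell}$ is the residue of $u_{k,\ell}$ at $p_{k,\ell}$. This gives the first claim.

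Put $(\mathsf Tu)_j=\Lambda_j(p)u_{-j}$. As $A$ and $B$ are even,
\[
(\mathsf J_p\mathsf Tu)_j=\Lambda_j(p)\big(A(p+2j+1)u_{-j-1}+B(p+2j)u_{-j}+u_{-j+1}\big)=(\mathsf T\mathsf J_{-p}u)_j .
\]
Also $b_{-p}(-j,\ell)=b_p(j,\ell)$. Hence \eqref{urec} gives $u_{j,\ell}(p)=\Lambda_j(p)u_{-j,\ell}(-p)$. Taking the residue for $j=k$ at $p_{k,\ell}=-p_{-k,\ell}$ proves the second claim.
\end{proof}

\subsection{Division with remainder}
\begin{proof}[Proof of Proposition~\ref{propKey}]
Together, the two lemmas give
\begin{equation}\label{step}
\rho_{k,\ell}=\Lambda_k(p_{k,\ell})\,\rho^*_{k,\ell-k}\qquad(1\le k\le\ell).
\end{equation}
If $k\nmid\ell$, repeated use of \eqref{step} leads to a second index strictly between $0$ and $k$. Thus $\rho_{k,\ell}=0$ by Lemma~\ref{lemRefl2}, and $\rho_{-k,\ell}=0$ by Lemma~\ref{lemRefl1}.

If $\ell=ks$, it leads to the second index $0$. In \eqref{hyp}, only the $k$-th term of the hypergeometric series contributes to the pole of the coefficient of $\xi^{p/2+k}$ at $p=-k$. Using $Y_k(t)=2^k(\frac{t+1-k}2)_k$ and $Y_k(-t)=(-1)^kY_k(t)$ we get
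\[
\rho_{k,0}=(-1)^{k-1}\frac{Y_k(a_+)Y_k(a_-)}{k!\,(k-1)!}.
\]
The factors collected from \eqref{step} are, with a star when $s-j$ is odd,
\[
\Lambda_k(\kappa j-k)=\prod_{y\in Z_k}A(\kappa j+y)=\frac{\prod_\pm Y_k(\kappa j+a_\pm)Y_k(-\kappa j+a_\pm)}{Q_k(\kappa j)},\qquad j=1,\dots,s.
\]
This proves \eqref{resplus}, and Lemma~\ref{lemRefl1} then gives \eqref{resminus}.
\end{proof}

\section{Radius of convergence}\label{secRadius}
Call $a\in\C$ \emph{$\kappa$-generic} if $\inf_{j\in\Z}\ee^{\varepsilon|j|}\ds{a+\kappa j}>0$ for every $\varepsilon>0$. By the Borel--Cantelli lemma, almost every real number and almost every complex number is $\kappa$-generic.

\begin{Theorem}\label{thmMain}
Let $\kappa\neq0$ and $g_0,\dots,g_3$ be complex numbers, let $n\in\mathbb N_0$, and assume \eqref{NR}.
\begin{itemize}
\item[(a)] $R\ge\ee^{-\beta}$. The series $\cP_n(\cos x)$ converges absolutely and locally uniformly for $|q|\,\ee^{|\Im x|}<\ee^{-\beta}$, and there \eqref{sol} solves \eqref{Heun}.
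\item[(b)] Suppose in addition that
\begin{equation}\label{G1}
P\ne k+\kappa s\qquad(1\le k\le n,\ s\in\mathbb N_0),
\end{equation}
that $P-\kappa+g_2+g_3\notin\Z$, and that $g_0-g_1$, $g_2+g_3$ and $g_2-g_3$ are $\kappa$-generic. Then $R=\ee^{-\beta}$.
\end{itemize}
\end{Theorem}

For given $\kappa$, $n$ and $P$ satisfying \eqref{NR} and \eqref{G1}, part (b) applies to almost all $(g_0-g_1,g_2,g_3)$, in $\R^3$ as well as in $\C^3$.

\begin{Corollary}\label{corCases}
Assume \eqref{NR}.
\begin{itemize}
\item[(i)] If $\kappa\notin(0,\infty)$, or $P\notin\R$, or $\kappa\in\mathbb Q$, or $\kappa$ and $P$ are algebraic, then $\beta=0$ and $R\ge1$.
\item[(ii)] Let $\kappa>0$ and $P\in\R$. Then $\beta=0$ if and only if $\log\ds{\kappa s-P}=o(s^2)$ as $s\to\infty$, and $\beta<\infty$ if and only if $\log\ds{\kappa s-P}=O(s^2)$. In particular $\beta=0$ for almost every $P$.
\item[(iii)] For each irrational $\kappa>0$ there is a dense $G_\delta$ set of real $P$ for which $R=0$ for almost all real $(g_0-g_1,g_2,g_3)$.
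\end{itemize}
\end{Corollary}
\begin{proof}
If $\kappa\notin(0,\infty)$, only finitely many terms in \eqref{beta} are non-zero. If $\kappa>0$, a non-zero term has $|P+k-\kappa s|<1$, so there are $O(\sqrt\ell)$ of them. They are bounded if $P\notin\R$ or $\kappa\in\mathbb Q$, and they are $O(\log\ell)$ in the algebraic case by Liouville's inequality. This proves (i). Part (ii) follows from Lemma~\ref{lemArith} below. For (iii), the real $P$ with $\ds{\kappa s-P}<\ee^{-s^3}$ for infinitely many $s$ form a dense $G_\delta$ set, on which $\beta=\infty$. Remove the countably many points violating \eqref{NR} or \eqref{G1}, and apply Theorem~\ref{thmMain}(b).
\end{proof}

In the proofs we vary the momentum. For $|\zeta|\le1$, the argument $\zeta$ indicates that $\zeta/2$ is added to both $g_0$ and $g_1$. This replaces $P$ by $P+\zeta$ and leaves $\kappa$, $n$, $a_-$ and $a_\pm^*$ unchanged.

\subsection{Lower bound}
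\begin{Lemma}\label{lemMaj}
Let $P$ and the $g_\nu$ range over a bounded set, and suppose that $|b_{-P}(\mu)|\ge\delta$ for all $\mu\in\Gamma\setminus0$, where $0<\delta\le1$. Then $\|U_n^{(\ell)}\|\le(C/\delta)^{C\ell}$ for $\ell\ge1$, with $C$ independent of $\ell$ and $\delta$. If also $|b_{-P}(\mu)|\to\infty$ as $|\mu|\to\infty$, then $\|U_n^{(\ell)}\|\le\ee^{o(\ell)}$. The last bound is uniform if the hypotheses hold uniformly.
\end{Lemma}
\begin{proof}
The sum $v(r)=\sum_\mu|v_\mu|r^{|\mu|}$ is finite for $r<1$ and is $O(r)$ as $r\to0$. By \eqref{crec},
\[
|c_\mu|r^{|\mu|}\le\frac{v(r)}{|b_{-P}(\mu)|}\max_{|\mu'|<|\mu|}|c_{\mu'}|r^{|\mu'|}.
\]
Taking $r=\delta/C$ with $C$ large gives $|c_\mu|\le(C/\delta)^{|\mu|}$. Under the second hypothesis, for any fixed $r<1$ the fraction is at most $1$ for all but finitely many $\mu$. So $|c_\mu|r^{|\mu|}$ is bounded.

Now $U_n^{(\ell)}$ is a Laurent polynomial in $\xi$ with exponents between $-n-\ell$ and $n+\ell$, and the Taylor coefficients of $(1-\xi)^{-g_0}(1+\xi)^{-g_1}$ grow at most polynomially. Hence \eqref{link} gives $\|U_n^{(\ell)}\|\le C\ell^C\max_{k\le2n+\ell}|c_{k,\ell}(-P)|$. Both claims follow.
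\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmMain}(a)]
We show that $\limsup\ell^{-1}\log\|U_n^{(\ell)}\|\le\beta$, which gives $R\ge\ee^{-\beta}$. The other assertions then follow from Bernstein's inequality $|u(\cos x)|\le\ee^{d|\Im x|}\|u\|$ for polynomials $u$ of degree at most $d$, and from termwise differentiation.

\emph{Case 1: $\kappa\notin(0,\infty)$.} Here $|k^2-\kappa\ell|\ge c(k^2+\ell)$ for some $c>0$. So $|b_{-P-\zeta}(\mu)|\to\infty$ uniformly for $|\zeta|\le1$. We can therefore choose a small closed disc around $\zeta=0$ in which no $b_{-P-\zeta}(\mu)$, $\mu\neq0$, vanishes, except possibly at the centre. Every zero of $\Delta_\ell(\zeta)$ is a zero of one of these functions, and $\Delta_\ell(0)\ne0$ by \eqref{NR}. So $U_n^{(\ell)}(\zeta)$ is holomorphic in the disc by Theorem~\ref{thmPoles}. Lemma~\ref{lemMaj} applies uniformly on the boundary, and the maximum principle gives $\|U_n^{(\ell)}\|\le\ee^{o(\ell)}$.

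\emph{Case 2: $\kappa>0$, $P\notin\R$.} Here $|b_{-P}(k,\ell)|\ge|k||\Im P|$ and $b_{-P}(0,\ell)=-\kappa\ell$. Also $|b_{-P}(k,\ell)|\to\infty$ as $\ell\to\infty$ with $k$ fixed. So both parts of Lemma~\ref{lemMaj} apply, with $\delta=\min(1,\kappa,|\Im P|)$.

\emph{Case 3: $\kappa>0$, $P\in\R$.} Let $\Pi_\ell(\zeta)$ be the monic polynomial whose zeros are those of $\Delta_\ell(\zeta)$ in $|\zeta|\le1$, with multiplicities. The first product in $\Delta_\ell$ contributes $O(\sqrt\ell)$ zeros, and the second contributes zeros from a fixed finite set. In particular
\begin{equation}\label{Pi0}
-\log|\Pi_\ell(0)|=S(\ell)+O(1).
\end{equation}
By Theorem~\ref{thmPoles}, $F_\ell(\zeta)=\Pi_\ell(\zeta)U_n^{(\ell)}(\zeta)$ is holomorphic on the closed unit disc. On the unit circle $|\Pi_\ell|\le\ee^{O(\sqrt\ell)}$, and Case~2 applies at every point except $\zeta=\pm1$. Hence, for $\sin\theta\neq0$,
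\[
\ell^{-1}\log^+\|F_\ell(\ee^{\ii\theta})\|\to0,\qquad \ell^{-1}\log^+\|F_\ell(\ee^{\ii\theta})\|\le C\Big(1+\log\frac1{|\sin\theta|}\Big).
\]
The majorant is integrable. By dominated convergence, $\int_0^{2\pi}\log^+\|F_\ell(\ee^{\ii\theta})\|\,d\theta=o(\ell)$. Since $\log\|F_\ell\|$ is subharmonic, Poisson's inequality gives
\begin{equation}\label{Fbound}
\sup_{|\zeta|\le1/2}\|F_\ell(\zeta)\|\le\ee^{o(\ell)} .
\end{equation}
At $\zeta=0$, \eqref{Pi0} and \eqref{Fbound} yield $\|U_n^{(\ell)}\|\le\ee^{S(\ell)+o(\ell)}$.
\end{proof}

\subsection{Upper bound}
For $\kappa>0$ and $P\in\R$, fix $s_0\ge1$ with $\kappa s_0-P\ge1$. For $s\ge s_0$ let $k_s\geq1$ be an integer nearest to $\kappa s-P$, and put
\[
\zeta_s=\kappa s-k_s-P,\qquad L_s=-\log|\zeta_s|=-\log\ds{\kappa s-P},\qquad \Sigma_s=L_{s_0}+\dots+L_s .
\]
These are finite by \eqref{NR}. The first lemma below shows that $\beta$ is approached at orders where a very close pole has just appeared. The second shows that this pole is not cancelled.

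\begin{Lemma}\label{lemArith}
We have $S(sk_s)=\Sigma_s+O(s)$ and $\beta=\limsup\Sigma_s/(\kappa s^2)$. Further, $\beta=0$ if and only if $L_s=o(s^2)$, and $\beta<\infty$ if and only if $L_s=O(s^2)$. If $0<\beta'<\beta$, there are $\varepsilon>0$ and infinitely many $s$ with
\begin{equation}\label{good}
L_s\ge\varepsilon s^2,\qquad\Sigma_s\ge\beta'\kappa s^2 .
\end{equation}
\end{Lemma}
\begin{proof} See Appendix~\ref{appArith}. \end{proof}

\begin{Lemma}\label{lemRes}
Assume the hypotheses of Theorem~\ref{thmMain}(b), with $\kappa>0$ irrational and $P\in\R$. Let $s\to\infty$ along a sequence with $\zeta_s\to0$, and put $k=k_s$, $\ell=ks$. Then $|\rho_{-k,\ell}(\zeta_s)\,\Pi_\ell'(\zeta_s)|\ge\ee^{-o(\ell)}$.
\end{Lemma}
\begin{proof} See Appendix~\ref{appRes}. \end{proof}

\begin{proof}[Proof of Theorem~\ref{thmMain}(b)]
We first show $R\le1$. Let $T(t)=\sum_\ell T_\ell t^\ell$, where $T_\ell$ is the coefficient of $\xi^{-n-\ell}$ in $\cP_n^{(\ell)}$. Then $|T_\ell|\le\|\cP_n^{(\ell)}\|$, and $T_0=\cN\ne0$ by \eqref{G1}. Put $p'=P-\kappa$. By \eqref{Omega}, \eqref{link} and Lemma~\ref{lemRefl1},
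\[
t^{p'/2}(1-t)^{g_3}(1+t)^{g_2}\,T(t)=\cN\phi^*_{p'}\big|_{\xi=t}.
\]
The right side solves a Fuchsian equation with singular points $0,\pm1,\infty$ and exponents $\pm p'/2$ at $\infty$. If $R>1$, then $T$ is holomorphic at $\pm1$. It is therefore entire and of polynomial growth, so it is a polynomial of some degree $d$. Then $p'/2+g_2+g_3+d=\pm p'/2$. This is impossible because $g_2+g_3\notin\Z$ and $p'+g_2+g_3\notin\Z$.

It remains to treat $\beta>0$. In that case $\kappa>0$ is irrational and $P$ is real, as in the proof of Corollary~\ref{corCases}(i). Fix $0<\beta'<\beta$, let $s\to\infty$ subject to \eqref{good}, and put $k=k_s$ and $\ell=ks\sim\kappa s^2$. Let $f(\zeta)$ be the coefficient of $\xi^{-n-k}$ in $(1-\xi)^{g_0}(1+\xi)^{g_1}F_\ell(\zeta)$, where $g_0$ and $g_1$ are shifted by $\zeta/2$. Then $f$ is holomorphic, and $|f(\zeta)|\le C\ell^C\|F_\ell(\zeta)\|\le\ee^{o(\ell)}$ for $|\zeta|\le\frac12$ by \eqref{Fbound}.

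By \eqref{link}, $f=\cN\,\Pi_\ell\,c_{-k,\ell}(-P-\zeta)$. Since $\kappa$ is irrational, exactly one of the linear factors in Proposition~\ref{propKey} vanishes at $p=-P-\zeta_s=k-\kappa s$. Hence
\[
|f(\zeta_s)|=|\cN(\zeta_s)\,\rho_{-k,\ell}(\zeta_s)\,\Pi_\ell'(\zeta_s)|\ge\ee^{-o(\ell)}
\]
by Lemma~\ref{lemRes}. Cauchy's estimate and \eqref{good} give $|f(0)-f(\zeta_s)|\le\ee^{o(\ell)-\varepsilon s^2}$. So $|f(0)|\ge\ee^{-o(\ell)}$, and therefore $\|F_\ell(0)\|\ge\ee^{-o(\ell)}$. By \eqref{Pi0} and Lemma~\ref{lemArith},
\[
\|U_n^{(\ell)}\|\ge\ee^{S(\ell)-o(\ell)}\ge\ee^{\beta'\ell-o(\ell)} .
\]
Thus $R\le\ee^{-\beta'}$ for every $\beta'<\beta$.
\end{proof}

\section{Completeness}\label{secBasis}
Now let $g_0,g_1>-\frac12$ be real, which is the range where $w\in L^2[0,\pi]$. The couplings $g_2,g_3$ remain complex. With $h_n=\int_0^\pi(w\cP_n^{(0)})^2dx$, the real functions $\varphi_n=h_n^{-1/2}w\cP_n^{(0)}$ form an orthonormal basis. We regard $H_0$ as the self-adjoint operator with $H_0\varphi_n=\cE_n\varphi_n$. We assume
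\begin{equation}\label{Dio}
\inf_{s\in\Z\setminus0}\ee^{\varepsilon|s|}\ds{g_0+g_1+\kappa s}>0\qquad\text{for every }\varepsilon>0 .
\end{equation}
This always holds if $\kappa\notin\R$. For each real $\kappa$ it holds for almost all $g_0+g_1$. It implies \eqref{NR} and $\beta=0$ for all $n$ and for both $\kappa$ and $-\kappa$.

\begin{Theorem}\label{thmBasis}
Let $g_0,g_1>-\frac12$ and $\kappa\ne0$ satisfy \eqref{Dio}, and let $|q|<1$. Then the functions $h_n^{-1/2}\psi_n$, $n\in\mathbb N_0$, form a Riesz basis of $L^2[0,\pi]$, and
\begin{equation}\label{bio}
\int_0^\pi\psi_m(x;-\kappa)\,\psi_n(x;\kappa)\,dx=h_n\delta_{m,n}.
\end{equation}
If $q$ and all $g_\nu$ are real and $\kappa$ is imaginary, the basis is orthonormal.
\end{Theorem}
\begin{proof}
Define $\sU_\ell$ by $\sU_\ell\varphi_n=h_n^{-1/2}wU_n^{(\ell)}$. We show that $\|\sU_\ell\|\le\ee^{o(\ell)}$ in operator norm, and then we invert $\sU=\sum_\ell\sU_\ell q^\ell$.

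\emph{Non-real $\kappa$.} In the basis $\varphi_n$, \eqref{rec} reads
\begin{equation}\label{Urec}
(\cE_m-\cE_n-\kappa\ell)(\sU_\ell)_{mn}=-\sum_{j=1}^\ell(W_j\sU_{\ell-j})_{mn},\qquad\sU_0=I .
\end{equation}
Since $(W_j)_{mn}=0$ for $|m-n|>j$, we have $(\sU_\ell)_{mn}=0$ for $|m-n|>\ell$. For $\Im\kappa>0$, division of the entries of an operator $X$ by $\cE_m-\cE_n-\kappa\ell$ is given by the standard formula (see \cite{BR})
\[
X\mapsto\ii\int_0^\infty\ee^{\ii\kappa\ell t}\,\ee^{-\ii tH_0}X\ee^{\ii tH_0}\,dt,
\]
and similarly for $\Im\kappa<0$. So $\ell\,|\Im\kappa|\,\|\sU_\ell\|\le\sum_j\|W_j\|\|\sU_{\ell-j}\|$. By comparison of power series,
\begin{equation}\label{Ubound}
\sum_{\ell\ge0}\|\sU_\ell\|r^\ell\le\exp\Big(\frac1{|\Im\kappa|}\sum_{j\ge1}\frac{\|W_j\|r^j}{j}\Big)<\infty\qquad(0<r<1).
\end{equation}

\emph{Real $\kappa$.} Fix $0<\varepsilon\le|\kappa|/2$ and let $\kappa'=\kappa+\varepsilon\ee^{\ii\theta}$, $\sin\theta\ne0$. By \eqref{Ubound}, $\ell^{-1}\log^+\|\sU_\ell(\kappa')\|\to0$. Taking $r=\min(\frac12,|\Im\kappa'|)$ in \eqref{Ubound} bounds the same quantity by a constant plus $\log^+(1/|\Im\kappa'|)$. So the mean of $\log^+\|\sU_\ell(\kappa')\|$ over $\theta$ is $o(\ell)$.

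By Theorem~\ref{thmPoles}, the poles of $(\sU_\ell)_{mn}$ that have the sign of $\kappa$ lie at $|\kappa'|=y_k/s$ with $ks\le\ell$. Here $y_k=P+k$ $(k\ge1)$ if $\kappa>0$, and $y_k=P-k$ $(1\le k\le n)$ if $\kappa<0$. In both cases $y_k>k-1$. Jensen's formula gives
\begin{equation}\label{Jensen}
\log|(\sU_\ell)_{mn}|\le o(\ell)+\sum_{ks\le\ell}\log^+\frac{\varepsilon s}{\big||\kappa|s-y_k\big|},
\end{equation}
where the $o(\ell)$ term is independent of $m$ and $n$.

In what follows $C$ depends only on $\kappa$, and $C_\varepsilon$ is independent of $n$ and $\ell$. A non-zero term in \eqref{Jensen} has $y_k/C\le s\le Cy_k$. For fixed $k$, the integer $s$ nearest to $y_k/|\kappa|$ contributes at most $2\varepsilon s+C_\varepsilon$, by \eqref{Dio}. The other $s$ contribute at most $2\sum_{i\ge1}\log^+(C\varepsilon y_k/i)\le2C\varepsilon y_k$. Let $K$ be the largest $k$ with a non-zero term. Then $Ky_K\le C\ell$, so $K\le C\sqrt\ell$ and $\sum_{k\le K}y_k\le K(y_K+K)\le C\ell$. Thus the sum in \eqref{Jensen} is at most $C\varepsilon\ell+C_\varepsilon\sqrt\ell$. By continuity in $\kappa$, $\sU_\ell$ has at most $2\ell+1$ non-zero diagonals, so $\|\sU_\ell\|\le(2\ell+1)\sup_{m,n}|(\sU_\ell)_{mn}|$. As $\varepsilon$ was arbitrary, $\|\sU_\ell\|\le\ee^{o(\ell)}$.

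\emph{Inversion.} Let $W=\sum_jW_jq^j$, and let $\sV$ be the transpose of $\sU(-\kappa)$. As formal series of banded matrices, \eqref{Urec} and the symmetry of $W$ give
\[
\kappa D\sU=[H_0,\sU]+W\sU,\qquad\kappa D\sV=[H_0,\sV]-\sV W .
\]
Hence $\kappa D(\sV\sU)=[H_0,\sV\sU]$. For non-real $\kappa$ this forces $\sV\sU=I$, and the identity extends to real $\kappa$ by continuity of the coefficients. A one-sided inverse of a formal series with constant term $I$ is two-sided. Both series converge in norm for $|q|<1$, so $\sU(q)$ is bounded with bounded inverse $\sV(q)$. Since $h_n^{-1/2}\psi_n=G^\kappa\sU(q)\varphi_n$, we obtain the Riesz basis property and \eqref{bio}. In the last case of the theorem, $\psi_m(x;-\kappa)$ is the complex conjugate of $\psi_m(x;\kappa)$.
\end{proof}

\begin{Remark}
Orthogonality fails in general. For real $q$ and $g_\nu$, \eqref{Urec} shows that the Hermitian product of the normalized $\psi_{n+1}$ and $\psi_n$ is
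\[
-\frac{2(\Re\kappa)\,(W_1)_{n+1,n}}{(P+1-\kappa)(P+1+\bar\kappa)}\,q+O(q^2).
\]
Since $W_1=2(\gamma_2-\gamma_3)z$, the first term is non-zero if $\Re\kappa\ne0$ and $\gamma_2\ne\gamma_3$.
\end{Remark}

\section{Final remarks}\label{secFinal}
The expansion coefficients $\alpha_n^{(\ell)}(m)$ in \cite[Theorem~6.3]{AL} equal our $c_{n-m,\ell}(-P)$, with $g_\nu$ replaced by $\frac12(g_0+g_1+g_2+g_3-\kappa)-g_\nu$ in the potential. Proposition~\ref{propKey} thus also says which singularities of the explicit formula given there are removable. If \eqref{ALhyp} holds and $P\notin\Z$, the proof of Lemma~\ref{lemMaj} shows that each $\alpha_n(m)=\sum_\ell\alpha_n^{(\ell)}(m)q^\ell$ is holomorphic for $|q|<1$. The generalized eigenvalue $\cE_n+\kappa D\log\alpha_n(n)$ of \cite[Proposition~5.1]{AL} is then meromorphic in the unit disc.

Some hypothesis on the couplings is needed in Theorem~\ref{thmMain}(b). For example, if all $g_\nu$ vanish, then $U_n=U_n^{(0)}$ whatever the value of $\beta$. We have not determined the exact radius for the parameters excluded in (b), where we prove only $R\ge\ee^{-\beta}$. Nor do we know whether \eqref{Dio} can be weakened for real $\kappa$. The stationary case $\kappa=0$ is not treated here.

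\appendix
\section{Small denominators}\label{appArith}
\begin{proof}[Proof of Lemma~\ref{lemArith}]
The sequence $sk_s\sim\kappa s^2$ is strictly increasing. The pairs $(k_{s'},s')$ with $s_0\le s'\le s$ contribute $\Sigma_s$ to $S(sk_s)$. The other non-zero terms are $O(s)$ in number and bounded. Since $S$ is monotone, the first two claims follow. They show that $\beta\ge\limsup L_s/(\kappa s^2)$. If $L_s/s^2$ is unbounded, all remaining claims are now clear. So assume $L_s\le Cs^2$ for all $s\geq s_0$.

Let $t\ge2\log3N$, and suppose that $L_s\ge t$ and $L_{s+d}\ge t$, where $s_0\le s<s+d\le N$. Then $\ds{\kappa d}\le2\ee^{-t}$. Choose $s'\equiv s\pmod d$ with $s_0\le s'<s_0+d$. Then $\ds{\kappa s'-P}\le3N\ee^{-t}\le\ee^{-t/2}$, so $t/2\le L_{s'}\le Cs_0^2d^2$. This bounds $d$ from below, and hence
\[
\#\{s\le N:L_s\ge t\}\le1+s_0N\sqrt{2C/t}.
\]
For smaller $t$ we bound this number by $N$. Integrating over $0\le t\le\varepsilon N^2$ gives, for every $\varepsilon>0$,
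\begin{equation}\label{weak}
\sum_{s=s_0}^N\min(L_s,\varepsilon N^2)\le\big(\varepsilon+2s_0\sqrt{2C\varepsilon}\big)N^2+2N\log3N .
\end{equation}
The choice $\varepsilon=C$ shows $\beta<\infty$. If $L_s=o(s^2)$, then for each $\varepsilon$ and all large $N$ the left side equals $\Sigma_N$, so $\beta=0$.

Finally let $0<\beta'<\beta$, and choose $\varepsilon$ so that the bracket in \eqref{weak} is less than $\kappa(\beta-\beta')/2$. The terms of $\Sigma_N$ with $L_s<\varepsilon s^2$ have sum at most the left side of \eqref{weak}. So for infinitely many $N$ the other terms have sum at least $\beta'\kappa N^2$. The largest index among these other terms satisfies \eqref{good}, and it tends to infinity with $N$.
\end{proof}

\section{Size of the residues}\label{appRes}
\begin{proof}[Proof of Lemma~\ref{lemRes}]
Write $|Y_k(t)|=M(t)\,d(t)$, where
\[
M(t)=\prod_{y\in Z_k}\max(1,|t-y|),\qquad d(t)=\prod_{y\in Z_k}\min(1,|t-y|)=\min\big(1,\operatorname{dist}(t,Z_k)\big).
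\]
We estimate \eqref{resminus} at $\zeta=\zeta_s$, where $a_+=\kappa s-k-2n-1=P+\zeta_s-2n-1$ is bounded.

\emph{The factors $M$.} If $t-t'$ is bounded, then
\[
|\log M(t)-\log M(t')|\le C\sum_{y\in Z_k}\frac1{1+|t-y|}=O(\log k),
\]
uniformly in $t$. The function $M$ is even, and $k!\,(k-1)!=M(0)M(1)$. So for each $1\le j<s$ the numerator and the denominator of \eqref{resminus} each contain four factors $M(\kappa j+O(1))$. In addition each contains two factors $M(O(1))$. The total contribution of the factors $M$ is therefore $\ee^{O(s\log k)}$, and $s\log k=o(\ell)$.

\emph{The factors $d$ containing $a_-$ or $a_\pm^*$.} These three numbers are $\kappa$-generic, and $d(t)\ge\min(1,\ds t)$. The product of these factors is therefore at least $\ee^{-o(s^2)}$.

\emph{The remaining factors.} Let $m_j\ge0$ be the integer nearest to $\kappa j$, and put
\[
I(m)=\prod_{1\le j<s,\ m_j\le m}\ds{\kappa j}.
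\]
By \eqref{YQ}, the factors $d$ in $\prod_jQ_k(\kappa j)$ have product at most $I(k)I(k-1)$.

The factors containing $a_+$ have index $j=2i-s$ with $1\le i<s$, and they equal
\[
d(2\kappa i-k-2n-1)=\min\big(1,\,2\operatorname{dist}(\kappa i,\{n+1,\dots,n+k\})\big).
\]
This is at least $\ds{\kappa i}$, and it equals $1$ if $m_i>k+n$. So their product is at least $I(k+n)$.

Next, $\Pi_\ell'(\zeta_s)$ is the product of $\zeta_s-\zeta'$ over the other zeros $\zeta'$ of $\Pi_\ell$. The zeros from the second product in $\Delta_\ell$ lie in a fixed finite set not containing $0$, so their contribution is bounded below. For the others,
\[
\zeta_s-\zeta'=\kappa(s-s')-(k-k')\qquad\text{with } k's'\le ks .
\]
If $s'\ge s$, then $k'<k$ and the modulus is at least $1$. For $s'=s-j<s$ at most three values of $k'$ occur. The modulus is then at least $\frac12$, unless $k-k'=m_j$, in which case $m_j\le k-1$ and the modulus is $\ds{\kappa j}$. Hence $|\Pi_\ell'(\zeta_s)|\ge C^{-s}I(k-1)$.

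Altogether,
\[
|\rho_{-k,\ell}(\zeta_s)\,\Pi_\ell'(\zeta_s)|\ge\ee^{-o(\ell)}\,\frac{I(k+n)}{I(k)}=\ee^{-o(\ell)}\prod_{\substack{1\le j<s\\ k<m_j\le k+n}}\ds{\kappa j}.
\]
In the last product write $j=s-i$ and $m_j=k+m$, with $i\geq1$ and $1\le m\le n$. Then $\ds{\kappa j}=|P+\zeta_s-m-\kappa i|$. As this is at most $\frac12$, the index $i$ is bounded. So the product has boundedly many factors, and by \eqref{G1} each is bounded below as $\zeta_s\to0$.
\end{proof}

\end{document}
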